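\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Local generators of symmetric groups and their diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Li, Li and Sze left open how many transpositions $(i\ j)$ with $|i-j|\le m$ are needed to sort a permutation of $n$ letters when $1<m<(n-1)/2$. The known bounds differ by a factor of almost two. We prove that the answer is $n^2/(4m-2)+O(n)$, uniformly in~$m$, so that counting inversions is asymptotically sharp. The proof reduces all permutations to the reversal, and the reversal to a periodic simulation of a queue by a stack. By the same first reduction we close the gap between the bounds of Chen and Skiena for sorting circular permutations by reversals of a fixed length~$k$: the diameter has order $n+n^2/\min(k,n-k)^2$ for all $2\le k\le n-2$.
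\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to find how many steps it takes to sort a permutation when each step may disturb only a short stretch of positions. We treat two families of such steps, transpositions of bounded span and reversals of fixed length.

We begin with transpositions. Given $1\le m<n$, let $\delta(n,m)$ be the diameter of the symmetric group~$S_n$ with respect to the transpositions $(i\ j)$ with $|i-j|\le m$. Classically, $\delta(n,1)=\binom n2$ and $\delta(n,n-1)=n-1$. Huang, Li, Li and Sze~\cite{HLLS} proved that $\delta(n,m)=n-1+\lfloor (n-m)/2\rfloor$ for $5\le n\le 2m+1$, and left the remaining range open.

\begin{problem}\label{prob:span}
Find $\delta(n,m)$ for $1<m<(n-1)/2$.
\end{problem}

Counting inversions gives the lower bound $\binom n2/(2m-1)$, whereas the upper bounds in~\cite{HLLS} amount to $n^2/(2m)+O(n)$. The case $m=2$, known as sorting by short swaps, was studied earlier by Heath and Vergara~\cite{HV} in connection with genome rearrangements. In that case the best published upper bound we know of is $\frac3{16}n^2+O(n\log n)$, due to Feng, Meng and Sudborough~\cite{FMS}. Our main result solves Problem~\ref{prob:span} up to a linear term.

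\begin{theorem}\label{thm:main}
For all $1\le m<n$,
$$
\frac1{2m-1}\binom n2\le \delta(n,m)\le \frac1{2m-1}\binom n2+13n.
$$
In particular, $\delta(n,m)\sim n^2/(4m-2)$ whenever $m=o(n)$.
\end{theorem}

We prove this in \S\ref{subs:proof main}. A transposition removes $2m-1$ inversions only if it has span~$m$ and all the $m-1$ entries it jumps over have intermediate values. The difficulty is to sort the reversal $w_\circ\colon i\mapsto n+1-i$ so that almost every step is of this kind.

For $m>1$ the reversal is not always a worst case; for instance, it is not one for $(n,m)=(7,2)$, see~\cite[Appendix]{HLLS}. It is nevertheless always close to being one, for a general reason. Place distinct tokens on the vertices of a connected graph~$\Gamma$ and allow swaps along edges, as in~\cite{Yam}. Let $\delta(\Gamma)$ be the largest number of swaps needed to produce a permutation. Let $\alpha(\Gamma)$ be the least length of a sequence of swaps during which every two tokens are adjacent at some moment. This is a sequential analogue of the acquaintance time of~\cite{BST}.

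\begin{theorem}\label{thm:meet}
Let $\Gamma$ be a connected graph with $n\ge2$ vertices. Then $\delta(\Gamma)\le\alpha(\Gamma)+n-1$. Consequently,
\begin{enumerate}
\item[(a)] the length of $w_\circ$ in the transpositions of span at most~$m$ is at least $\delta(n,m)-n+1$;
\item[(b)] if $\Gamma$ is a path then $\alpha(\Gamma)=\binom{n-1}2$.
\end{enumerate}
\end{theorem}

Part~(b) shows that the usual swap network on a line of qubits, whose number of layers is known to be optimal~\cite{Wei}, also has the optimal number of swaps. Theorems~\ref{thm:main} and~\ref{thm:meet} apply to long grids as well.

\begin{corollary}\label{cor:grid}
Let $\Gamma$ be the Cartesian product of a connected graph with $m$ vertices and a path with $s\ge2$ vertices, and let $n=ms$. Then $\delta(\Gamma)=n^2/(4m-2)+O(m^2n)$. For example, the $2\times s$ ladder has $\delta(\Gamma)=\frac23s^2+O(s)$.
\end{corollary}

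We now turn to reversals. Arrange $n$ tokens on a circle, up to rotation, and let a move reverse the order of exactly $k$ consecutive tokens. The case $(n,k)=(20,4)$ is the Top-Spin puzzle. Let $\Delta(n,k)$ be the largest number of moves needed to sort a sortable arrangement. Chen and Skiena~\cite{CS} counted the connected components of this puzzle and proved that $\Delta(n,k)$ is $\Omega(n+n^2/k^2)$ and $O(nk+n^2/k)$. These bounds differ by a factor of~$k$, which leaves the following

\begin{problem}\label{prob:rev}
Find the order of magnitude of $\Delta(n,k)$.
\end{problem}

For $k\in\{n-1,n\}$ a move just reflects the circle. We solve Problem~\ref{prob:rev} in all the other cases.

\begin{theorem}\label{thm:rev}
For all $2\le k\le n-2$,
$$
\Delta(n,k)=\Theta\Big(n+\frac{n^2}{\min(k,n-k)^2}\Big).
$$
If $k\le n/2$, the subgroup of~$S_n$ generated by the reversals of $k$ consecutive positions on a line has diameter of the same order.
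\end{theorem}

The proof occupies Section~\ref{sec:rev} and is independent of Section~\ref{sec:span}.

\section{Preliminaries}

\subsection{General notation}\label{subs:notation}
We write $[a,b]$ for the set of integers between $a$ and~$b$ inclusive. The symmetric and alternating groups of a finite set~$X$ are denoted by $\Sym(X)$ and~$\Alt(X)$, and their elements act trivially outside~$X$. Permutations are composed as maps. We regard $\pi\in S_n$ as the arrangement in which position~$x$ holds the token~$\pi(x)$, so that performing a move~$g$ replaces $\pi$ by~$\pi g$. The \emph{span} of a non-trivial permutation is the difference between the largest and the smallest point it moves. All implied constants are absolute.

\subsection{Transpositions}
We identify the edges of a graph on~$[1,n]$ with transpositions. Thus $\delta(n,m)=\delta(P_n^m)$, where the edges of~$P_n^m$ are the transpositions of span at most~$m$. The following facts are standard.

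\begin{lemma}\label{lem:std}
\begin{enumerate}
\item[(a)] The transposition of two vertices at distance~$d$ in a graph is a product of $2d-1$ edges. In particular, a transposition of span at most~$2m$ is a product of at most three edges of~$P_n^m$.
\item[(b)] Performing a transposition of span~$s$ changes the number of inversions by at most $2s-1$.
\end{enumerate}
\end{lemma}

\subsection{Products of alternating groups}
For symmetric groups, the next lemma is equivalent to the identity $w_\circ^J\star w_\circ^K\star w_\circ^J=w_\circ^{J\cup K}$ for suitably overlapping intervals $J$, $K$ in the Hecke monoid of type~$A$, see~\cite[\S5.1]{BGL}. We include a direct argument.

\begin{lemma}\label{lem:three}
If $|X\cap Y|\ge\max(2,|Y\setminus X|)$ then $\Alt(X\cup Y)=\Alt(X)\Alt(Y)\Alt(X)$.
\end{lemma}
\begin{proof}
Let $g\in\Alt(X\cup Y)$ and $T=Y\setminus X$. Since $|g(T)\cap X|\le|X\cap Y|$, there is $x\in\Sym(X)$ with $x^{-1}g(T)\subset Y$. Choose $y\in\Sym(Y)$ which agrees with $x^{-1}g$ on~$T$. Then $g=xyx'$ with $x'\in\Sym(X)$. Let $\tau$ be a transposition of two points of $X\cap Y$. If $x$ is odd, replace $(x,y)$ by $(x\tau,\tau y)$. If $x'$ is odd, replace $(y,x')$ by $(y\tau,\tau x')$. Now $x$ and~$x'$ are even, and hence so is~$y$.
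\end{proof}

\section{Words in which all tokens meet}\label{sec:meet}

In this section we show that a word which brings every two tokens together can be turned into a word for any permutation by few insertions.

\subsection{Ordered factorizations}
The following lemma uses the same rewriting as the usual proof of Dicman's lemma~\cite[14.5.7]{Rob}. A related statement on deleting letters from reduced words is due to Dyer~\cite{Dyer}.

\begin{lemma}\label{lem:ordered}
Let $\prec$ be any total order on the transpositions of a finite non-empty set~$X$. Every $w\in\Sym(X)$ can be written as $t_1\cdots t_s$ with transpositions $t_1\prec\cdots\prec t_s$ and $s<|X|$.
\end{lemma}
\begin{proof}
Among the shortest factorizations of~$w$ into transpositions take the lexicographically first. Then $s<|X|$, and $t_i\ne t_{i+1}$ for all~$i$. If $t_{i+1}\prec t_i$, replacing $(t_i,t_{i+1})$ by $(t_{i+1},\,t_{i+1}t_it_{i+1})$ gives an earlier factorization, which is impossible.
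\end{proof}

\subsection{Insertions}\label{subs:insert}
Let $X\subset[1,n]$ be non-empty and let $E$ be a set of transpositions of~$X$. Let $g_1,\dots,g_L\in S_n$ preserve~$X$, and put $\pi_j=g_1\cdots g_j$ for $j\in[0,L]$. We say that tokens $u\ne v$ in~$X$ \emph{meet at time~$j$} if $\pi_j^{-1}(u\ v)\pi_j\in E$, that is, if an element of~$E$ exchanges their positions in~$\pi_j$.

\begin{proposition}\label{prop:insert}
Suppose that every two tokens of~$X$ meet at some time. Then each element of $\Sym(X)\pi_L$ is the product of a word obtained from $g_1\cdots g_L$ by inserting fewer than $|X|$ elements of~$E$.
\end{proposition}
\begin{proof}
Order the transpositions $(u\ v)$ of~$X$ by the first time at which $u$ and~$v$ meet, breaking ties arbitrarily. Given $w\in\Sym(X)$, write $w=t_1\cdots t_s$ as in Lemma~\ref{lem:ordered}, and let $j_1\le\dots\le j_s$ be the corresponding times. Insert $e_i=\pi_{j_i}^{-1}t_i\pi_{j_i}\in E$ at time~$j_i$, in the order of increasing~$i$. The product of the new word is
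\begin{equation*}
\pi_{j_1}e_1(\pi_{j_1}^{-1}\pi_{j_2})e_2\cdots e_s(\pi_{j_s}^{-1}\pi_L)=t_1\cdots t_s\pi_L=w\pi_L.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
The inequality is Proposition~\ref{prop:insert} with $X=[1,n]$ and with $E$ the set of edges of~$\Gamma$.

In a word for~$w_\circ$ in the edges of~$P_n^m$, every two tokens change their relative order at some step. Just before that step they lie in the interval spanned by the transposition performed, so they meet. Hence $\alpha(P_n^m)$ is at most the length of~$w_\circ$, which proves~(a).

For the path, $\delta(\Gamma)=\binom n2$ gives $\alpha(\Gamma)\ge\binom{n-1}2$. Conversely, $n$ layers consisting alternately of all odd and all even edges form a reduced word for~$w_\circ$ (see~\cite[\S5.3.4]{Knuth}), so every two tokens are exchanged in some layer. Perform only the layers $2,\dots,n-1$, starting from the arrangement produced by the first layer. The pairs exchanged in the first layer are adjacent at the start, and those exchanged in the last layer are adjacent at the end. Thus all pairs meet. Two consecutive layers contain $n-1$ edges together, and all layers have the same size if $n$ is odd. So we have used $(n-2)(n-1)/2$ swaps.
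\end{proof}

\section{Transpositions of bounded span}\label{sec:span}

In this section we construct a short word for~$w_\circ$. Up to \S\ref{subs:proof main} we fix $m\ge2$ and abbreviate $b=m-1$.

\subsection{Schedules and programs}\label{subs:schedules}
A \emph{stack} is a finite sequence of tokens which are totally ordered by \emph{age}. Its last entry is the \emph{top} and its length is the \emph{height}. Its \emph{pattern} is the permutation recording the relative ages of its entries. We allow three operations:
\begin{itemize}
\item a \emph{push}, denoted by~$U$, appends a token younger than all the others;
\item a \emph{pop}, denoted by~$D$, removes the top, and is permitted only if the top is the oldest token in the stack;
\item a \emph{swap} exchanges two entries at distance at most~$m$.
\end{itemize}
Thus the swaps must make the stack behave as a queue. We abbreviate $Z=UD$.

\begin{definition}
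A \emph{schedule} is a word~$\bs$ with equally many letters $U$ and~$D$, together with an initial height such that the height never becomes negative. A \emph{program} for~$\bs$ is a stack of that initial height, together with a sequence of operations whose pushes and pops spell~$\bs$ and which ends with a stack of the same pattern as the initial one. The \emph{cost} $c(\bs)$ is the least number of swaps in a program for~$\bs$.
\end{definition}

Since a program restores the pattern, it may be cut anywhere and its two parts performed in the opposite order. Hence the cost is invariant under the \emph{rotation} $\bx\by\mapsto\by\bx$, where the new initial height is the height reached after~$\bx$.

\begin{lemma}\label{lem:fold}
Let $h=\lfloor n/2\rfloor\ge1$, and give the schedule $(DU)^h$ the initial height~$h$. Then $w_\circ$ is a product of at most $2c((DU)^h)+h$ edges of~$P_n^m$.
\end{lemma}
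\begin{proof}
View the positions $1,\dots,h$ and the positions $n,n-1,\dots,n-h+1$ as two stacks. Their tops are at distance at most $2\le m$. Assign ages in both stacks according to the initial pattern of an optimal program, and run that program on both simultaneously. Carry out each factor~$DU$ by a single exchange of the two tops, so that the token popped from one stack is the one pushed onto the other. Swaps which the program makes between this $D$ and this~$U$ do not involve position~$h$ of a stack, and are made after the exchange.

The $i$th oldest initial token of either stack is the $i$th to be popped, and so it is the $i$th oldest token of the other stack at the end. The final pattern equals the initial one. Therefore every token ends at the mirror image of its initial position.
\end{proof}

\subsection{Two reductions}
In both of the following proofs we run an optimal program~$\Pi'$ for a simpler schedule on the lower part of our stack, called the \emph{base}. The entries above the base form the \emph{buffer}. Swaps of~$\Pi'$ are copied unchanged. Outside the factor being modified the buffer is empty, and we copy all operations of~$\Pi'$.

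\begin{lemma}\label{lem:delay}
Let $1\le d\le m$ and $j\ge0$, and let $(\bv,\bv')$ be $(Z^jD^d,D^dZ^j)$ or $(Z^d,D^dU^d)$. If $\bs=\bx\bv\by$ and $\bs'=\bx\bv'\by$ are schedules with the same initial height, then $c(\bs)\le c(\bs')+|\bv|$, where $|\bv|$ is the number of letters in~$\bv$.
\end{lemma}
\begin{proof}
In~$\bv$, the $i$th letter~$U$ immediately precedes the $i$th letter~$D$. In~$\bv'$ it comes after the $i$th letter~$D$, and before the $(i+d)$th one if that exists.

When $\Pi'$ makes the $i$th pop of~$\bv'$, we first make the $i$th push of~$\bv$, if there is one, and add the new token to the buffer. The buffer now contains at most $d\le m$ tokens, all younger than those of the base. We exchange the top of the base with the top of the stack, and pop. When $\Pi'$ makes a push of~$\bv'$, we bring the oldest token of the buffer to the bottom of the buffer by at most one swap, and transfer it to the base.

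Each letter costs at most one extra swap, and the buffer is empty at the end of~$\bv'$.
\end{proof}

The second reduction is the source of the factor $2m-1$.

\begin{lemma}\label{lem:bundle}
Let $\bs=\bx\,U^b\,\bv\,D^b\,\by$ be a schedule, where $\bv$ is a concatenation of factors $Z$ and~$D$. Suppose that the total number of letters~$D$ in~$\bv$ equals the height~$H'$ reached after~$\bx$. Let $\bv'$ be obtained from~$\bv$ by replacing every factor~$Z$ by~$DU$. Then $\bs'=\bx\bv'\by$ is a schedule with the same initial height, and $c(\bs)\le c(\bs')+H'+b$.
\end{lemma}
\begin{proof}
The word~$\bv'$ starts at height~$H'$ and contains $H'$ pops, so $\bs'$ is a schedule. These pops remove exactly the tokens present after~$\bx$.

After~$\bx$, push $b$ tokens. They form the buffer throughout~$\bv'$. They are younger than the tokens popped during~$\bv'$ and older than those pushed during~$\bv'$.

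When $\Pi'$ makes the pop of a factor~$D$, exchange the top of the base with the top of the stack, at distance~$b$, and pop. When $\Pi'$ makes the pop of a factor~$DU$, push a token, exchange it with the top of the base, at distance $b+1=m$, and pop. The new token now lies directly below the $b$ buffer tokens, and it joins the base when $\Pi'$ makes its push. In this way we spell~$\bv$ with $H'$ extra swaps.

At the end of~$\bv'$ the buffer tokens are the oldest in the stack. We pop them in the order of age, using at most one swap for each.
\end{proof}

\subsection{Schedules with two levels}\label{subs:two levels}
Given integers $p,q\ge0$ and $m\le H\le p+q+m$, define
$$
\bs(H,p,q)=U^mZ^pD^mZ^q,\qquad\text{with initial height }H-m.
$$
To this schedule we attach the numbers
$$
f=p+q+m,\qquad a=pH+(q+m)(H-m)=fH-m(q+m).
$$
Thus $f$ is the number of pushes. Up to a term~$\binom m2$, the number~$a$ is the sum of the heights at which the pushes are made.

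\begin{proposition}\label{prop:cost}
We have $c(\bs(H,p,q))\le \dfrac a{2m-1}+3f+6H$.
\end{proposition}
\begin{proof}
Denote the right-hand side by~$\Psi$ and abbreviate $\bs=\bs(H,p,q)$.

Suppose first that $H<2m$. Start from any stack. The height never exceeds~$2m$, so by Lemma~\ref{lem:std}(a) three swaps suffice to bring the oldest token to the top before each pop. The final stack has height less than~$m$, and fewer than $m$ swaps restore the initial pattern. Hence $c(\bs)\le3f+H\le\Psi$.

Now let $H\ge2m$. We argue by induction on~$f$, and mark by primes the numbers attached to the smaller schedule.

\smallskip
\emph{Case 1: $p\ge H$.} Write
$$
\bs=U\cdot U^b\cdot Z^{H-b}\cdot Z^b\cdot Z^{p-H}D^mZ^q.
$$
Replace the displayed factor~$Z^b$ by~$D^bU^b$. By Lemma~\ref{lem:delay} this costs at most~$2b$. The height after the first letter is $H-b$, so Lemma~\ref{lem:bundle} applies with $\bx=U$ and $\bv=Z^{H-b}$, and costs at most~$H$. The result is
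$$
U(DU)^{H-b}U^bZ^{p-H}D^mZ^q=Z^{H-b}U^mZ^{p-H}D^mZ^q,
$$
which is a rotation of $\bs(H,p-H,q+H-b)$. Here $f'=f-b=p+q+1\ge H$, so the parameters are admissible. Moreover,
$$
a-a'=bH+m(H-b)\ge(2m-1)(H-b).
$$
Thus $\Psi-\Psi'\ge(H-b)+3b=H+2b$, and $c(\bs)\le\Psi'+H+2b\le\Psi$.

\smallskip
\emph{Case 2: $p\le H-2m$.} Put $r=H-2m-p\ge0$. Then $q=(r+1)+b+(f-H)$, and so
$$
\bs=U\cdot U^b\cdot Z^pD^mZ^{r+1}\cdot Z^b\cdot Z^{f-H}.
$$
The displayed factor~$Z^b$ starts at height $H-m\ge b$, so we may again replace it by~$D^bU^b$. The word $\bv=Z^pD^mZ^{r+1}$ contains $p+m+r+1=H-b$ letters~$D$, so Lemma~\ref{lem:bundle} applies with $\bx=U$. At a total cost of at most $H+2b$ we obtain
$$
U(DU)^pD^m(DU)^{r+1}U^bZ^{f-H}=Z^{p+1}D^mZ^rU^mZ^{f-H},
$$
which is a rotation of $\bs(H-m,\,f-H+p+1,\,r)$. Here $f'=f-b$ and $m\le H-m\le f'$, so the parameters are admissible. Moreover,
$$
a-a'=m(p+r+m)+b(H-m)=(2m-1)(H-m).
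$$
Thus $\Psi-\Psi'=(H-m)+3b+6m$, and therefore
\begin{equation}\label{eq:slack}
c(\bs)\le\Psi'+H+2b\le\Psi-5m.
\end{equation}

\smallskip
\emph{Case 3: $H-2m<p<H$.} Put $j=p-H+2m$, so that $1\le j\le\min(p,2m-1)$. Replacing $Z^jD^m$ by~$D^mZ^j$ and using Lemma~\ref{lem:delay}, we get
$$
c(\bs)\le c(\bs(H,p-j,q+j))+2j+m\le c(\bs(H,p-j,q+j))+5m.
$$
The schedule on the right has the same $f$ and~$H$ and a smaller~$a$, and it falls under Case~2. So~\eqref{eq:slack} gives $c(\bs)\le\Psi$.
\end{proof}

\subsection{The diameter}\label{subs:proof main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Lemma~\ref{lem:std}(b), since $w_\circ$ has $\binom n2$ inversions. By Theorem~\ref{thm:meet}(a), for the upper bound it suffices to show that the length~$L$ of~$w_\circ$ in the edges of~$P_n^m$ satisfies
\begin{equation}\label{eq:w0}
L\le\frac1{2m-1}\binom n2+12n.
\end{equation}
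This is clear for $m=1$. Let $m\ge2$ and $h=\lfloor n/2\rfloor$. If $h\le m$, every transposition has span at most~$2m$, and $L\le3h$ by Lemma~\ref{lem:std}(a).

Suppose that $h>m$. The schedule $(DU)^h$ of Lemma~\ref{lem:fold} is a rotation of~$Z^h$ with initial height $h-1\ge m$. By Lemma~\ref{lem:delay} we may replace the latter by $Z^{h-m}D^mU^m$ at a cost of at most~$2m$. This is a rotation of $\bs(h-1,h-m,0)$, for which $f=h$ and $a\le h(h-1)$. Proposition~\ref{prop:cost} yields
$$
c((DU)^h)\le\frac{h(h-1)}{2m-1}+9h+2m\le\frac{h(h-1)}{2m-1}+11h.
$$
By Lemma~\ref{lem:fold}, $L\le 2h(h-1)/(2m-1)+23h$, which implies~\eqref{eq:w0}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
Number the vertices layer by layer, in the same order in each layer. Then $\Gamma$ is a subgraph of~$P_n^m$, which gives the lower bound, and $\Gamma$ contains all transpositions of span exactly~$m$.

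Take a shortest word for~$w_\circ$ in the edges of~$P_n^m$. Let $L$ be its length and $L'$ the number of its letters of span less than~$m$. By Lemma~\ref{lem:std}(b), $\binom n2\le(2m-1)L-2L'$, so $L'=O(mn)$ by~\eqref{eq:w0}. All tokens meet in this word. By Proposition~\ref{prop:insert}, every permutation therefore has a word with at most $L+n$ letters, of which $O(mn)$ have span less than~$m$. Each such letter exchanges two vertices at distance at most~$m$ in~$\Gamma$, and so is a product of fewer than $2m$ edges of~$\Gamma$.
\end{proof}

\section{Reversals of fixed length}\label{sec:rev}

In this section we prove Theorem~\ref{thm:rev}. In \S\S\ref{subs:3cycles}--\ref{subs:blocks} we work on a line and assume that $2\le k\le n/2$. We put
$$
l=k-1,\qquad N=n+n^2/k^2.
$$
A \emph{reversal} is the map $x\mapsto2i+l-x$ on an interval $[i,i+l]\subset[1,n]$, extended by the identity. We write $\|g\|$ for the length of~$g$ in these generators. If $k$ is even, the only \emph{class} is~$[1,n]$. If $k$ is odd, there are two classes, the odd and the even positions. Reversals preserve each class.

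\subsection{Three-cycles}\label{subs:3cycles}

\begin{lemma}\label{lem:3cycle}
A $3$-cycle~$\gamma$ of span~$s$ whose support lies in one class satisfies $\|\gamma\|\le20+2s/l$.
\end{lemma}
\begin{proof}
Since $\|\gamma\|=\|\gamma^{-1}\|$, only the support $x<y<z$ of~$\gamma$ matters. Conjugating by a reversal costs two letters and applies that reversal to the support. If $s>2l$, then $z-y>l$ or $y-x>l$, and the reversal of $[z-l,z]$ or of $[x,x+l]$, respectively, lowers the span by~$l$. So it suffices to prove that $\|\gamma\|\le20$ when $s\le2l$.

As $n\ge2l+2$, the support then lies in a subinterval of~$[1,n]$ with $2l+1$ points whose ends belong to the same class as the support. Shift coordinates so that this interval is $[0,2l]$. If $l$ is even, the points of the support are now even.

Any point $u\in[1,2l-1]$ of the class can be sent to~$l$ by at most two reversals of subintervals of $[1,2l-1]$. Indeed, assume $u\ne l$, so that $l\ge2$. If $u$ is even, reverse $[u/2,u/2+l]$. If $u$ is odd, then $l$ is odd, and any reversal of a subinterval containing~$u$ first makes it even.

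Unless the support already contains~$0$, send one of its points to~$l$, and then to~$0$ by reversing $[0,l]$. Next, unless it contains~$2l$, send another point to~$l$, and then to~$2l$ by reversing $[l,2l]$. Finally, send the third point to~$l$. No step moves a point placed by an earlier step. Thus at most eight reversals take the support to $\{0,l,2l\}$. The commutator of the reversals of $[0,l]$ and $[l,2l]$ is a $3$-cycle with this support. Hence $\|\gamma\|\le2\cdot8+4$.
\end{proof}

\subsection{Even permutations of a class}\label{subs:blocks}

\begin{proposition}\label{prop:class}
If $C$ is a class and $g\in\Alt(C)$, then $\|g\|=O(N)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:3cycle}, every $3$-cycle on~$C$ has length $O(n/k)$, and those of span less than~$k$ have length~$O(1)$. Since $g$ is a product of at most $n$ three-cycles on~$C$, we may assume that $k\ge8$. Define the \emph{blocks}
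$$
B_j=(j-1)\lceil k/2\rceil+[1,\lfloor k/2\rfloor],\qquad 1\le j\le r=\big\lfloor n/\lceil k/2\rceil\big\rfloor.
$$
Then $2\le r\le2n/k$, each block contains at least two points of~$C$, and at most $r+k$ positions lie outside the blocks. Let $X$ be the set of points of~$C$ which lie in blocks. Multiplying~$g$ by at most $r+k$ three-cycles on~$C$, we can make it fix $C\setminus X$ pointwise. This costs $O((r+k)n/k)=O(N)$, so we may assume that $g\in\Alt(X)$.

The reversal which starts at the first point of~$B_j$ exchanges $B_j$ with~$B_{j+1}$ and fixes all other points. Use these reversals to perform on the blocks a reduced word for the longest element of~$S_r$, and then the same word backwards. We obtain a word of $r(r-1)$ reversals with product~$1$, during which any two tokens of~$X$ lie at some moment in the same block or in neighbouring blocks. By Proposition~\ref{prop:insert}, we get a word with product~$g$ by inserting fewer than $n$ transpositions, each of two points of~$X$ in the same block or in neighbouring blocks.

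It remains to get rid of these transpositions. Let $K=\prod_j\Sym(B_j\cap C)$. This group is normalized by the reversals in our word. We replace the inserted transpositions one at a time, from left to right, so that each partial product of the new word has the form~$\pi y$, where $\pi$ is the corresponding old partial product and $y\in K$. A reversal preserves this form. At an inserted transposition~$e$, write $y^{-1}ey=(u\ v)$. If $u$ and~$v$ lie in one block, delete~$e$. Otherwise, replace~$e$ by the $3$-cycle $(u\ v)(v\ v')$, where $v'\ne v$ is a point of~$C$ in the block of~$v$. In both cases the new partial product lies in~$\pi eK$.

All the $3$-cycles used have span less than~$k$. Hence $\|gy\|=O(r^2+n)=O(N)$ for some $y\in K$. The reversals in the word multiply to~$1$, so $gy$ is even, and therefore $y$ is even.

Write the component of~$y$ in each block as an even permutation times at most one transposition. The even parts are products of at most $n$ three-cycles in total, each of span less than~$k$. The remaining transpositions are at most $r$ in number, and their number is even, so their product is a product of at most $r$ three-cycles on~$C$. Thus $\|y\|=O(n+rn/k)=O(N)$, and the assertion follows.
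\end{proof}

\subsection{The diameter}\label{subs:proof rev}
Identify the positions with the points of a circle, and let $R\subset S_n$ be the group of rotations. Circular permutations are the cosets~$\pi R$. They are the vertices of a graph~$\mathcal G_k$ in which $\pi R$ is joined to~$\pi\rho R$ for every reversal~$\rho$ of an arc of $k$ points. This graph is vertex-transitive, and $\Delta(n,k)$ is the diameter of any of its components.

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
All the diameters in question are at least~$1$, so we may assume that $n$ is large. Suppose first that $k\le n/2$, and let $A$ be the product of the groups $\Alt(C)$ over all classes~$C$.

\smallskip
\emph{Upper bounds.} The group generated by the reversals on the line preserves the classes, so it contains~$A$ with index at most~$4$. Each of its elements is thus within three steps of~$A$, and has length $O(N)$ by Proposition~\ref{prop:class}. If $k$ or~$n$ is even, the reversals of arcs also preserve the classes, and the same argument gives $\Delta(n,k)=O(N)$.

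Let $k$ and~$n$ both be odd. It suffices to show that every even permutation is a product of $O(N)$ reversals of arcs. Let $t$ be the even integer nearest to~$n/2$. Let $Q_1$ and~$Q_3$ be the sets of odd and of even points of~$[1,t]$, and let $Q_2$ and~$Q_4$ be the sets of odd and of even points of $[t+1,n]$. Cutting the circle after~$n$ gives a line with classes $Q_1\cup Q_2$ and $Q_3\cup Q_4$. Cutting it after~$t$ gives a line with classes $Q_2\cup Q_3$ and $Q_4\cup Q_1$. So Proposition~\ref{prop:class} applies to all four of these sets.

Three of the sets~$Q_i$ have the same size. After renumbering them cyclically we may therefore assume that $|Q_1|\ge\dots\ge|Q_4|\ge2$. Apply Lemma~\ref{lem:three} to the pair $Q_1\cup Q_2$, $Q_2\cup Q_3$, and then to the pair $Q_1\cup Q_2\cup Q_3$, $Q_3\cup Q_4$. This writes every even permutation as a product of seven factors, each of length~$O(N)$.

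\smallskip
\emph{Lower bounds.} For the circle these are due to Chen and Skiena~\cite{CS}. The following argument covers the line as well, since it only uses elements of~$A$ and allows all reversals of arcs. The group~$A$ meets at least $(\lfloor n/2\rfloor!)^2/(4n)$ cosets of~$R$, and the degree of~$\mathcal G_k$ is at most~$n$. So some element of~$A$ needs $\Omega(n)$ moves. Next, a move changes the cyclic order of a triple of tokens only if two of them lie in the reversed arc, that is, for at most $n\binom k2$ triples. A uniformly random element of $\Alt(C)$ changes the cyclic order of each triple in~$C$ with probability~$\frac12$. So some element of~$A$ needs $\Omega(n^2/k^2)$ moves.

\smallskip
\emph{Long arcs.} It remains to prove that
\begin{equation}\label{eq:dual}
\Delta(n,n-k)\le3\Delta(n,k)+2,\qquad 2\le k\le n-2,
\end{equation}
because then $\Delta(n,k)$ and $\Delta(n,n-k)$ have the same order. Taking the mirror image $x\mapsto\bar x$ of a circular permutation is an involutive automorphism of~$\mathcal G_k$. The reversal of an arc is the reversal of the complementary arc followed by a reflection of the circle. Hence $x$ and~$y$ are adjacent in~$\mathcal G_{n-k}$ if and only if $x$ and~$\bar y$ are adjacent in~$\mathcal G_k$. It follows that walks of any given even length join the same pairs of vertices in the two graphs.

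In a connected non-bipartite graph of diameter~$\Delta$, every vertex lies on a closed walk of odd length at most $2\Delta+1$. So in any connected graph of diameter~$\Delta$, two vertices joined by an even walk are joined by an even walk of length at most $3\Delta+1$. If $x$ and~$y$ lie in one component of~$\mathcal G_{n-k}$, then $x$ is joined by an even walk to~$y$ or to a neighbour of~$y$. Shortening this walk in~$\mathcal G_k$ gives~\eqref{eq:dual}.
\end{proof}

\subsection{Concluding remarks}
We have not tried to optimize the constant~$13$ in Theorem~\ref{thm:main}, and the exact value of $\delta(n,m)$ remains unknown in the range of Problem~\ref{prob:span}. The error term cannot be $o(n)$ uniformly in~$m$, since $\delta(n,n-1)=n-1$. On a line, Theorem~\ref{thm:rev} does not cover $k>n/2$, where the duality~\eqref{eq:dual} is not available. We end with the following

\begin{problem}
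For fixed $m\ge2$, does $\frac1n\big(\delta(n,m)-\binom n2/(2m-1)\big)$ converge as $n\to\infty$, and if so, to what limit?
\end{problem}

\section*{List of symbols}
\noindent
{\small
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
$\delta(n,m)$, $w_\circ$&\S1&$\delta(\Gamma)$, $\alpha(\Gamma)$&\S1&$\Delta(n,k)$&\S1\\
$\Sym(X)$, $\Alt(X)$&\S\ref{subs:notation}&$P_n^m$&\S2.2&$U$, $D$, $Z$, $c(\bs)$&\S\ref{subs:schedules}\\
$\bs(H,p,q)$, $f$, $a$&\S\ref{subs:two levels}&$l$, $N$, $\|g\|$&\S\ref{sec:rev}&$R$, $\mathcal G_k$&\S\ref{subs:proof rev}
\end{tabular}}

\end{document}
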